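\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
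\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}

\title[gKdV type equations in $H^{1/2}(\R)$]
{Bilinear estimates without loss and unconditional well-posedness in $H^{1/2}$ for generalized KdV type equations on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\p_tu+L_{\al+1}u+\p_xf(u)=0$ on the real line, where $L_{\al+1}$ is a dispersive Fourier multiplier of order $\al+1$. For every $\al\ge1$ and every smooth $f$, we prove unconditional local well-posedness in $H^s(\R)$ for all $s>\frac12$. The endpoint $s=\frac12$ is included if $f'''$ grows more slowly than $e^{\e x^2}$ for each $\e>0$, in particular if $f$ is a polynomial. This improves a theorem of Molinet and Tanaka, which requires an entire function $f$, $s>\frac12$ and $s\ge\frac{5-2\al}{4}$. For $\al=1$ we obtain unconditional well-posedness in the energy space for the modified and generalized Benjamin--Ono and intermediate long wave equations. Global existence in the energy space follows for all $\al\ge1$, for small data or under a one-sided condition on the potential energy.
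\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\p_tu+L_{\al+1}u+\p_x(f(u))=0,\qquad u(0,x)=u_0(x),\qquad x\in\R,
\end{equation}
where $\al\ge1$. Our assumption on the dispersion is that of Molinet and Tanaka \cite{MT25}.

\begin{hyp}\label{hyp1}
The operator $L_{\al+1}$ has symbol $-ip(\xi)$, where $p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and odd. There is $\xi_0>0$ such that $p'(\xi)\sim\xi^\al$ and $p''(\xi)\sim\xi^{\al-1}$ on $[\xi_0,\I[$.
\end{hyp}

\begin{hyp}\label{hyp2}
The function $f:\R\to\R$ is of class $C^\I$.
\end{hyp}

Since $H^{1/2}(\R)$ contains unbounded functions, a growth condition is needed at this regularity.

\begin{hyp}\label{hyp3}
For every $\e>0$, the function $e^{-\e x^2}f'''(x)$ is bounded on $\R$.
\end{hyp}

The symbols $\xi^3$, $\xi|\xi|$ and $\xi^2\coth\xi$ give the generalized Korteweg--de Vries (KdV), Benjamin--Ono (BO) and intermediate long wave (ILW) equations. Polynomials, $e^x$ and $\sin x$ satisfy Hypothesis \ref{hyp3}.

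\subsection{Previous Results on Well-Posedness}

Most of the literature deals with $p(\xi)=\xi|\xi|^\al$ and $f(u)=\pm u^{k+1}$. For $\al=2$, Kenig, Ponce and Vega \cite{KPV} solved the problem by a contraction argument. This is impossible in $H^s(\R)$ when $k=1$ and $\al<2$, as shown by Molinet, Saut and Tzvetkov \cite{MST}. Tao \cite{Tao} introduced a gauge transformation for the BO equation, and Herr, Ionescu, Kenig and Koch \cite{HIKK} reached $L^2(\R)$ for $k=1$ and $1<\al<2$ with a frequency dependent gauge. For $\al=1$ and $k\ge2$, large data were treated by Molinet and Ribaud \cite{MR}, Kenig and Takaoka \cite{KeT} and Vento \cite{Ve}. In particular, the modified BO equation ($k=2$) is well-posed in $H^{1/2}(\R)$ by \cite{KeT}; Tu and Zhou \cite{TZ} gave another proof, based on a div-curl lemma. For $1<\al<2$ and $k\ge2$ we refer to \cite{BCS,CLS}.

These methods usually give uniqueness only in an auxiliary space. Uniqueness in $L^\I_TH^s$ is called \emph{unconditional}, after Kato \cite{Kato95}. For quadratic $f$ it is known at low regularity: see \cite{BP,MP} for the BO equation, \cite{MV} for general symbols, and the recent work of Molinet and Zhu \cite{MZ}, who reach $L^2(\R)$ for $\frac{55}{38}<\al\le2$. For the modified KdV equation see \cite{KOY}.

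For general analytic $f$, Palacios \cite{Pa} obtained unconditional well-posedness for $s>\frac12$ when $L_3=\p_x^3$. General symbols were studied by Molinet and Tanaka \cite{MT22,MT3,MT25}. The strongest result we know of in this setting is \cite[Theorem 1.1]{MT25}. It states that, under Hypothesis \ref{hyp1} and for $f$ entire, \eqref{eq} is unconditionally locally well-posed in $H^s(\R)$ if
\begin{equation}\label{old}
s\ge\tfrac{5-2\al}{4}\ \text{ and }\ 1\le\al<\tfrac32,\qquad\text{or}\qquad s>\tfrac12\ \text{ and }\ \tfrac32\le\al\le2 .
\end{equation}
This range contains the energy space $H^{\al/2}(\R)$ only when $\al\ge\frac54$. It is also remarked in \cite{MT25} that the method should give $s=\frac12$ for polynomial $f$ when $\al>\frac32$.

\subsection{Main Results}

Let $u\in L^\I(]0,T[;H^s(\R))$, where either $s>\frac12$, or $s=\frac12$ and Hypothesis \ref{hyp3} holds. Then $f(u)-f(0)\in L^\I(]0,T[;L^2(\R))$; see Lemma \ref{lem_tm} for the second case. If $u$ satisfies the equation in the sense of distributions, it therefore has a weakly continuous representative $[0,T]\to H^s(\R)$. We call it a \emph{solution} of \eqref{eq} if $u(0)=u_0$.

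\begin{defn}
Problem \eqref{eq} is \emph{unconditionally locally well-posed} in $H^s(\R)$ if, for each ball of $H^s(\R)$, there is $T>0$ with the following properties. Every $u_0$ in the ball gives rise to a solution $u\in C([0,T];H^s(\R))$. There is no other solution in $L^\I(]0,T[;H^s(\R))$. The map $u_0\mapsto u$ is continuous from the ball to $C([0,T];H^s(\R))$.
\end{defn}

\begin{thm}\label{thm}
Let $\al\ge1$ and assume Hypotheses \ref{hyp1}--\ref{hyp2}.
\begin{enumerate}
\item[(i)] For every $s>\frac12$, \eqref{eq} is unconditionally locally well-posed in $H^s(\R)$. Given $s_0\in\,]\frac12,s]$, the time of existence can be chosen to depend only on an upper bound for $\|u_0\|_{H^{s_0}}$.
\item[(ii)] If Hypothesis \ref{hyp3} also holds, \eqref{eq} is unconditionally locally well-posed in $H^s(\R)$ for every $s\ge\frac12$. The time of existence can be chosen to depend only on an upper bound for $\|u_0\|_{H^{1/2}}$.
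\end{enumerate}
\end{thm}

\begin{rem}
Compared with \eqref{old}, the condition $s\ge\frac{5-2\al}4$ and the analyticity of $f$ are removed, and the endpoint is reached. For $\al=1$ the threshold drops from $\frac34$ to the energy regularity $\frac12$. To our knowledge, uniqueness in $L^\I_TH^{1/2}(\R)$ is new even for the modified BO equation.
\end{rem}

\begin{rem}
The range of $s$ cannot be enlarged for these classes of nonlinearities, because $f(u)$ ceases to be a distribution. If $s<\frac12$, then $H^s\not\subset L^k_{\rm loc}$ for large $k$. Moreover, $H^{1/2}$ contains a function $u$ equal to $|\log|x||^{1/3}$ near the origin, and $\exp(u^4)\notin L^1_{\rm loc}$. For particular powers, lower regularities are of course known, as recalled above.
\end{rem}

Put $V(x)=\int_0^x(f(y)-f(0))\,dy$ and $D=-i\p_x$. Smooth solutions conserve $\|u\|_{L^2}$ and
\[
E(u)=\frac12\int_\R u\,\frac{p(D)}{D}u\,dx-\int_\R V(u)\,dx .
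\]
The next statement extends the two global results of \cite{MT25} from $\al\in[\frac54,2]$ to all $\al\ge1$.

\begin{cor}[Global well-posedness]\label{cor}
Let $\al\ge1$ and $s\ge\frac\al2$. Assume Hypotheses \ref{hyp1}--\ref{hyp2}, and also Hypothesis \ref{hyp3} if $\al=1$. The solution with datum $u_0\in H^s(\R)$ is global and bounded in $H^{\al/2}(\R)$ in each of the following cases:
\begin{enumerate}
\item $\|u_0\|_{H^{\al/2}}$ is smaller than a positive constant depending on $p$ and $f$;
\item $\limsup_{|x|\to\I}|x|^{-2\al-2}\,V(x)\le0$.
\end{enumerate}
\end{cor}

\subsection{Outline of the Proof}

Part (i) follows from the proof of part (ii) by truncating $f$. Part (ii) rests on one estimate, Proposition \ref{prop_diff}, for the linear equation
\[
\p_tw+L_{\al+1}w+\p_x(aw)=0,\qquad a=\int_0^1f'(\te u+(1-\te)\tilde u)\,d\te ,
\]
where $u$ and $\tilde u$ are solutions. The choice $w=u-\tilde u$ gives uniqueness. Taking for $\tilde u$ a translate of $u$ gives the a priori bounds.

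In \cite{MT25}, the frequency $N$ is studied on time intervals whose length is a negative power of $N$, and derivatives are lost when these intervals are summed. We estimate $w$ on an interval independent of $N$. The key observation is that \emph{every} solution $u\in L^\I_TH^{1/2}$ satisfies
\begin{equation}\label{heur}
\|u\,z\|_{L^2_{T,x}}\les N^{-\frac12}\|z(0)\|_{L^2}
\end{equation}
for linear waves $z$ of frequency $N$. For the frequencies $\ll N$ of $u$, this comes from an interaction Morawetz identity, which uses only the local mass balance of $u$. The remaining part of $u$ is $O(N^{-1/2})$ in $L^\I_TL^2$, so the Strichartz estimate for $z$ alone is enough. Hence no auxiliary norm of $u$ has to be assumed finite.

We split $a$ into three parts. The frequencies below a large constant $\mu$ are kept in the linear operator. Among the higher frequencies, the part which is at least quadratic in $(u,\tilde u)$ is a small perturbation, since two applications of \eqref{heur} recover a full derivative. The part which is linear in $(u,\tilde u)$ is nonresonant and is removed by a normal form. No power series is used.

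Several of the tools are adapted from earlier work. Bilinear estimates were derived from interaction Morawetz identities by Planchon and Vega \cite{PV}. We use the density-flux form, uniform in translations, of Ifrim and Tataru \cite{IT2}; see also \cite{TZ}. The combination of a gauge with a normal form in the sense of Shatah \cite{Sh} was used for quadratic $f$ by Ifrim and Tataru \cite{IT1} and by Ai and Liu \cite{AL}. The phase of our parametrix is a version of the gauges in \cite{HIKK,AL}, mollified because $p$ is only $C^2$. We also use the short time argument of Koch and Tzvetkov \cite{KT}, a commutator estimate in the style of Constantin, E and Titi \cite{CET}, and the proof of the embedding $V^2\subset U^4$ from \cite{KoTa,HHK}.

\subsection*{Plan of This Paper}
Section \ref{sec_not} contains the function spaces and two elementary lemmas. The bilinear and Strichartz estimates are proved in Section \ref{sec_lin}, and the estimate for the difference in Section \ref{sec_diff}. In Section \ref{sec_apri} we deduce the a priori estimate, Theorem \ref{thm} and Corollary \ref{cor}.

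\section{Notation, Function Spaces and Basic Estimates}\label{sec_not}

\subsection{Notation}

Replacing $f(x)$ by $f(x)-f(0)-f'(0)x$ and $p(\xi)$ by $p(\xi)-f'(0)\xi$ changes neither the equation nor the validity of our assumptions. We therefore assume $f(0)=f'(0)=0$, and write the equation as
\[
\cL u=-\p_xf(u),\qquad \cL:=\p_t-ip(D).
\]
\emph{Hypotheses \ref{hyp1}--\ref{hyp3} are in force until the proof of Theorem \ref{thm}\,(i).} We fix $\eta=\frac1{100}$. Spatial translates are denoted by $g^y=g(\cdot-y)$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$.

The letters $K,M,N,\mu,\nu$ denote elements of $\{1,2,4,\dots\}$. Let $\chi$ be smooth and even, with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. We set $P_{\le N}=\chi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We write $g_N=P_Ng$, $g_{\le N}=P_{\le N}g$ and $g_{>N}=g-g_{\le N}$. If $k_\nu$ is the kernel of $P_{\le\nu}$, then
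\begin{equation}\label{high}
g_{>\nu}=\int k_\nu(y)(g-g^y)\,dy,\qquad\int|k_\nu(y)||y|^\gamma dy\les\nu^{-\gamma}\quad(0\le\gamma\le1).
\end{equation}
For $N\ge2$, let $\vp_N$ be the symbol of $P_N$, and let $\tilde\vp_N(\xi)=\chi(\xi/2N)-\chi(4\xi/N)$. Thus $\tilde\vp_N\vp_N=\vp_N$.

\subsection{Function Spaces}

The spaces below consist of functions on $[0,T]\times\R$. They depend on $T$ and on a parameter $\mu$, and we always assume $\mu T^{1/2}\le1$.

For $\la\ge1$, let $\cV_\la$ be the set of real $v\in W^{1,1}([0,T];L^2)$ with spectrum in $[-\la,\la]$. For such $v$ put
\[
[v]^2=\|v\|_{L^\I_TL^2}^2+\Big\|\int_{-\I}^xv\,\cL v\,dx'\Big\|_{L^1_TL^\I}.
\]

\begin{defn}
A measurable function $h$ belongs to the set of \emph{weights} $\cW$ if, for every $\la\ge1$, there are finitely many $v_j\in\cV_\la$ and a function $r$ such that
\begin{equation}\label{weight}
|h|\le\sum_j|v_j|+|r|,\qquad\sum_j[v_j]\le1,\qquad\|r\|_{L^\I_TL^2}\le\mu\la^{-\frac12}.
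\end{equation}
\end{defn}

We set $\|\psi\|_S=\sup_{h\in\cW}\|h\psi\|_{L^2_{T,x}}$. We denote by $\|h\|_\cM$ the least constant such that $\|h\psi\|_{L^2_{T,x}}\le\|h\|_\cM\|\psi\|_S$ for all $\psi$. In particular $\|h\|_\cM\le1$ for $h\in\cW$. Finally, we define
\begin{align*}
\|\psi\|_{Y_N}&=\|\psi\|_{L^\I_TL^2}+\mu\|\psi\|_{L^2_TL^\I}+N^{\frac12}\|\psi\|_S,\\
\|F\|_{Y_N^*}&=\sup\big\{\|F\psi\|_{L^1_{T,x}}:\|\psi\|_{Y_N}\le1\big\}.
\end{align*}
No frequency localization is imposed here. The quantities $\|\cdot\|_S$, $\|\cdot\|_\cM$, $\|\cdot\|_{Y_N}$ and $\|\cdot\|_{Y_N^*}$ are monotone in the modulus, are invariant under spatial translations, and obey Minkowski's integral inequality. Hence convolution in $x$ with a kernel $k$ increases them by a factor at most $\|k\|_{L^1}$. H\"older's inequality gives $\|F\|_{Y_N^*}\le\|F\|_{L^1_TL^2}$ and
\begin{align}
\|hg\|_{Y_N^*}&\le N^{-\frac12}\|h\|_\cM\|g\|_{L^2_{T,x}},\label{D1}\\
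\|hg\|_{Y_N^*}&\le\mu^{-1}\|h\|_{L^\I_TL^2}\|g\|_{L^2_{T,x}}.\label{D2}
\end{align}
If $\psi$ has spectrum in $[-8N,8N]$, then
\begin{equation}\label{crude}
\|\psi\|_{Y_N}\le\big(1+C\mu T^{\frac12}N^{\frac34}\big)\|\psi\|_{L^\I_TL^2}.
\end{equation}
Indeed, \eqref{weight} and Bernstein's inequality give
$\|\psi\|_S\les T^{1/2}(\la^{1/2}+\mu\la^{-1/2}N^{1/2})\|\psi\|_{L^\I_TL^2}$, and we take $\la=N^{1/2}$.

\subsection{Basic Estimates}

An even function $\Gamma:\R\to[1,\I[$, nondecreasing on $[0,\I[$, is called \emph{subgaussian} if $e^{-\e x^2}\Gamma(x)$ is bounded for every $\e>0$. Powers and dilates of such functions are subgaussian. By Hypothesis \ref{hyp3}, so is
\[
\Gamma_0(x)=1+\sup_{|y|\le|x|}\big(|f'(y)|+|f''(y)|+|f'''(y)|\big).
\]

\begin{lem}\label{lem_tm}
Let $\Gamma$ be subgaussian, $\frac12\le s\le1$ and $\|u\|_{H^s},\|v\|_{H^s}\le R$. With constants depending on $\Gamma$ and $R$, we have
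\begin{equation}\label{tm}
\|\Gamma(u_{\le M})\|_{L^\I}\les M^\eta,\qquad
\|u\,\Gamma(u)\|_{L^2}\les\|u\|_{L^2},\qquad
\|v\,\Gamma(u)\|_{L^2}\les\|v\|_{L^2}^{1-\eta}.
\end{equation}
If $\mathbf a\in C^1(\R^2)$, $\mathbf a(0)=0$ and $|\nabla\mathbf a(x_1,x_2)|\les\Gamma(x_1)+\Gamma(x_2)$, then $a=\mathbf a(u,v)$ satisfies
\begin{equation}\label{comp}
\|a\|_{L^2}\les1,\qquad\|a_N\|_{L^2}+\|a_{>N}\|_{L^2}\les N^{-s+\eta}.
\end{equation}
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{log}
\|u_{\le M}\|_{L^\I}^2\le CR^2\log(2M),
\end{equation}
and the first bound follows. Next we use the inequality
\[
\|u\|_{L^q}\le C\sqrt q\,\|u\|_{L^2}^{2/q}\|u\|_{\dot H^{1/2}}^{1-2/q},\qquad2\le q<\I,
\]
where $C$ is independent of $q$; see \cite{Oz}. Expanding the exponential, we get $\int u^2e^{\e u^2}\les\|u\|_{L^2}^2$ when $\e R^2$ is small. This proves the second bound. Applied to powers of $\Gamma$, it shows that $1_{\{|u|>1\}}\Gamma(u)$ is bounded in $L^{2/\eta}$. Since $\|v\|_{L^{2/(1-\eta)}}\les\|v\|_{L^2}^{1-\eta}$, H\"older's inequality gives the third bound.

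The mean value theorem and \eqref{tm} now yield $\|a\|_{L^2}\les1$ and $\|a-a^y\|_{L^2}\les|y|^{s(1-\eta)}$. Together with \eqref{high}, this proves \eqref{comp}.
\end{proof}

Let $\Omega(\xi_1,\xi_2)=p(\xi_1+\xi_2)-p(\xi_1)-p(\xi_2)$. For large $N,M,K$, let $\cT=\cT_{N,M,K}$ be the bilinear Fourier multiplier with the real, even symbol
\[
m(\xi_1,\xi_2)=\frac{(\xi_1+\xi_2)\,\vp_N(\xi_1+\xi_2)\,\tilde\vp_M(\xi_1)\,\tilde\vp_K(\xi_2)}{\Omega(\xi_1,\xi_2)},
\]
normalized so that the symbol $1$ gives the product. It preserves real-valued functions, and
\begin{equation}\label{nf}
\cL\,\cT(g_M,h_K)=\cT(\cL g_M,h_K)+\cT(g_M,\cL h_K)-\p_xP_N(g_Mh_K).
\end{equation}

\begin{lem}\label{lem_nf}
If $N,M,K$ exceed a constant depending on $p$, then $\cT$ is well defined and
\[
\cT(g,h)=\iint k(y_1,y_2)\,g^{y_1}h^{y_2}\,dy_1dy_2,\qquad\|k\|_{L^1(\R^2)}\les\frac1{\min(M,K)} .
\]
\end{lem}

\begin{proof}
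Let $n_1=\min(N,M,K)$ and $n_2=\max(N,M,K)$. We may assume that the two largest of these numbers are comparable, since otherwise $m=0$. For large $0<x\le y$,
\[
\Omega(x,y)=\int_0^x\big(p'(y+t)-p'(t)\big)dt\sim xy^\al .
\]
Here we use the assumption on $p'$ for $t\le\xi_0$, and the assumption on $p''$ for $t\ge\xi_0$. With $\xi_3=-\xi_1-\xi_2$, we have $\Omega=-\sum_jp(\xi_j)$, which is odd and symmetric. Hence $|\Omega|\sim n_1n_2^\al$ on the support of $m$.

Take as coordinates $(\zeta_1,\zeta_2)$ two of the $\xi_j$, with $|\zeta_1|\sim n_1$ and $|\zeta_2|\sim|\zeta_1+\zeta_2|\sim n_2$. A linear change of variables does not alter the $L^1$ norm of the inverse Fourier transform. Since $p'$ is even,
\[
|\p_{\zeta_1}\Omega|\les n_2^\al,\qquad|\p_{\zeta_2}\Omega|\les n_1n_2^{\al-1},\qquad|\p_{\zeta_1}\p_{\zeta_2}\Omega|\les n_2^{\al-1}.
\]
Thus $\tilde m(\zeta)=m(n_1\zeta_1,n_2\zeta_2)$ is supported in a fixed ball, and $|\p_1^i\p_2^j\tilde m|\les N/(n_1n_2^\al)$ for $i,j\in\{0,1\}$. The Cauchy--Schwarz inequality with the weight $\LR{y_1}\LR{y_2}$ and Plancherel's theorem give $\|k\|_{L^1}\les N/(n_1n_2^\al)\le1/\min(M,K)$.
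\end{proof}

\section{Bilinear and linear Strichartz estimates}\label{sec_lin}

Let $\Sigma_N=\{N/8\le|\xi|\le8N\}$, and let $\cZ_N$ be the set of real $z\in W^{1,1}([0,T];L^2)$ with spectrum in $\Sigma_N$. For a real bounded function $b(t,x)$ we put
\[
D_N=\p_x\tilde\vp_N(D),\qquad\cB_bz=\tfrac12\big(b\,D_Nz+D_N(bz)\big).
\]
The kernel $d_N$ of $D_N$ is odd, with $\|d_N\|_{L^1}\les N$ and $\|y\,d_N\|_{L^1}\les1$. The operator $\cB_b$ is skew-adjoint. Therefore, if $z\in\cZ_N$ and $F=(\cL+\cB_b)z$,
\begin{equation}\label{energy}
\|z\|_{L^\I_TL^2}^2\le\|z(0)\|_{L^2}^2+2\|zF\|_{L^1_{T,x}}.
\end{equation}
We first state the four results of this section.

\begin{prop}[Bilinear estimate]\label{prop_bil}
There are $C\ge A\ge16$, depending only on $p$, with the following property. If $N\ge C(1+\|b\|_{L^\I_{T,x}})$, $z\in\cZ_N$, $F=(\cL+\cB_b)z$ and $v\in\cV_{N/A}$, then
\[
N^\al\|vz\|_{L^2_{T,x}}^2\le C[v]^2\big(\|z(0)\|_{L^2}^2+\|zF\|_{L^1_{T,x}}\big).
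\]
\end{prop}

\begin{prop}[Strichartz estimate]\label{prop_str}
Fix an integer $m_0\ge\al+1$. Let $\La\ge1$ and $B(t,x)=\int_0^xb(t,x')dx'$, and assume that $\|b\|_{L^\I_TH^{m_0}}+\|\p_tB\|_{L^\I_{T,x}}\le\La$. If $N$ is large enough in terms of $\La$ and $p$, then every $z\in\cZ_N$ satisfies
\[
\|z\|_{L^4_TL^\I}\le C_\La\big(\|z\|_{L^\I_TL^2}+\|(\cL+\cB_b)z\|_{L^1_TL^2}\big),
\]
where $C_\La$ depends only on $\La$ and $p$.
\end{prop}

These two estimates combine into a bound in $Y_N$. It will be important that its constant does not depend on $b$ or $\mu$.

\begin{prop}\label{prop_Y}
Given $\mu$ and $\La$, there are $N_0\ge16\mu$ and $T_1>0$ such that the following holds for $N\ge N_0$ and $T\le T_1$. Let $b=b_{\rm I}+b_{\rm II}$, where both terms are real, have spectrum in $[-2\mu,2\mu]$, and have norm at most $\La$ in $L^\I_TL^2$. Assume that
\[
\Big\|\p_t\int_0^xb_{\rm I}\,dx'\Big\|_{L^\I_{T,x}}\le\La,\qquad
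\|b_{\rm II}\psi\|_{Y_N^*}\le\La N^{-1}\|\psi\|_{Y_N}\quad\text{for all }\psi .
\]
Then every $z\in\cZ_N$ satisfies
\[
\|z\|_{Y_N}\le C_1\big(\|z(0)\|_{L^2}+\|(\cL+\cB_b)z\|_{Y_N^*}\big),
\]
where $C_1\ge2$ depends only on $p$.
\end{prop}

The last statement is the precise form of \eqref{heur}.

\begin{prop}[Solutions are weights]\label{prop_w}
Let $u$ be a solution of \eqref{eq} with $\|u\|_{L^\I_TH^{1/2}}\le R$, and let $\Gamma$ be subgaussian. Then
\[
\|u\,\Gamma(u)\|_\cM\les1,\qquad\|u-u^y\|_\cM\les|y|^{\frac1{20}}+\mu^{-1}.
\]
The constants depend on $R,\Gamma,f,p$, but not on $\mu$ or $T$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop_bil}]
\emph{Step 1: density and flux.}
Let $\pi\in C^2(\R)$ be real, odd and supported in $\{|\xi|\les n\}$, with $|\pi''|\les n^{\al-1}$. Write $\pi'(\xi)=\int k(y)e^{-iy\xi}dy$. Plancherel's theorem gives $\|\LR{ny}k\|_{L^2}\les n^{\al+1/2}$, so that
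\begin{equation}\label{kern}
\int|k(y)|\LR{ny}^{\frac14}dy\les n^\al .
\end{equation}
For real $g\in L^2$ define
\[
J_\pi(g)(x)=\int_0^1\!\!\int k(y)\,g(x-\te y)\,g(x+(1-\te)y)\,dy\,d\te .
\]
The identity $\pi(\xi_1)-\pi(\xi_2)=(\xi_1-\xi_2)\int_0^1\pi'(\te\xi_1+(1-\te)\xi_2)d\te$ shows that $\p_xJ_\pi(g)=2g\,i\pi(D)g$.

Let $\la=N/A$. We use this construction, with $n=N$ and $n=\la$ respectively, for
\[
\pi_1(\xi)=p(\xi)\big(\chi(\xi/16N)-\chi(32\xi/N)\big),\qquad
\pi_2(\xi)=p(\xi)(1-\chi(\xi))\chi(\xi/\la).
\]
We have $p=\pi_1$ on the spectra of $z$ and $vz$, and $p=\pi_2+p\chi$ on the spectrum of $v$. Put $\rho=\int_{-\I}^xv^2dx'$, so that $0\le\rho\le[v]^2$. Since $p\chi$ is bounded,
\[
\p_tz^2=\p_xJ_{\pi_1}(z)-2z\,\cB_bz+2zF,\qquad
\p_t\rho=J_{\pi_2}(v)+e,\qquad\|e\|_{L^1_TL^\I}\les[v]^2 .
\]
We differentiate $\int\rho z^2dx$ and integrate over $[0,T]$. In view of \eqref{energy}, we obtain
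\begin{equation}\label{mor}
\iint v^2J_{\pi_1}(z)\le\iint J_{\pi_2}(v)z^2-2\iint\rho z\,\cB_bz+C[v]^2\big(\|z(0)\|_{L^2}^2+\|zF\|_{L^1_{T,x}}\big),
\end{equation}
where the double integrals are over $[0,T]\times\R$.

\emph{Step 2: positivity.}
Let $Q=\sup_y\|v^yz\|_{L^2_{T,x}}$, which is finite by Bernstein's inequality. By \eqref{kern}, the first term on the right of \eqref{mor} is $O(\la^\al Q^2)$. By antisymmetry,
\[
2\int\rho z\,\cB_bz\,dx=\frac12\int d_N(y)\int(\rho-\rho^y)(b+b^y)\,z\,z^y\,dx\,dy .
\]
Since $\rho-\rho^y=y\int_0^1(v^{\te y})^2d\te$, the second term is $O(\|b\|_{L^\I}Q^2)$.

After a change of variables, the left side of \eqref{mor} is
\[
\int_0^1\!\!\int k(y)\iint(v^{\te y}z^y)(v^{\te y}z)\,dx\,dt\,dy\,d\te ,
\]
where $k$ is associated with $\pi_1$. As $v=\chi(D/\la)v$, the function $v^{y'}-v$ is the convolution of $v$ with a kernel whose $L^1$ norm is $O(\min(1,\la|y'|))$. Hence replacing the inner integrand by $(v^yz^y)(vz)$ changes the inner integral by $O(|\la y|^{1/4}Q^2)$. By \eqref{kern}, the left side of \eqref{mor} equals
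\[
\iint vz\;p'(D)(vz)+O\big(A^{-\frac14}N^\al Q^2\big).
\]
The main term is at least $cN^\al\|vz\|_{L^2_{T,x}}^2$, by Plancherel's theorem.

All of this applies to every translate of $v$, and translation changes neither $[v]$ nor $Q$. Therefore
\[
N^\al Q^2\les\big(A^{-\frac14}N^\al+\|b\|_{L^\I}\big)Q^2+[v]^2\big(\|z(0)\|_{L^2}^2+\|zF\|_{L^1_{T,x}}\big).
\]
We conclude by taking $A$ large, and then $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_str}]
We may assume that $B$ has compact support in $x$. Indeed, $|B|\le\La|x|^{1/2}$, so $\p_x(\chi(x/n)B)$ satisfies the hypothesis with $C\La$ in place of $\La$. These functions tend to $b$ boundedly and pointwise as $n\to\I$, so the estimate passes to the limit.

\emph{Step 1: the parametrix.}
Let $d(\xi)=\xi\tilde\vp_N(\xi)$, so that $D_N=id(D)$. The function $d/p'$ is $C^1$. It is $O(N^{1-\al})$ and its derivative is $O(N^{-\al})$. Let $\kappa$ be its mollification at scale $\la=C_2\La$, where $C_2=C_2(p)$ is a large constant chosen below. For large $N$, the support of $\kappa$ lies in the interior of $\Sigma_N$, and
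\begin{equation}\label{kappa}
|\kappa|\les N^{1-\al},\qquad|\kappa^{(j)}|\les\la^{1-j}N^{-\al}\quad(j=1,2,3),\qquad|d-p'\kappa|\les\la .
\end{equation}
Let $\vartheta(\xi)=\chi(\xi/8N)-\chi(16\xi/N)$, which equals $1$ on $\Sigma_N$, and define
\[
\Phi(t)g(x)=\frac1{2\pi}\int e^{i(x\xi+tp(\xi)+\kappa(\xi)B(t,x))}\vartheta(\xi)\hat g(\xi)\,d\xi .
\]
The kernel of $\Phi(t)\Phi(t')^*$ is $\frac1{2\pi}\int e^{i\omega}\vartheta^2d\xi$, where
\[
\omega(\xi)=(x-x')\xi+(t-t')p(\xi)+\te\kappa(\xi),\qquad\te=B(t,x)-B(t',x').
\]
Note that $|\te|\les\La(|x-x'|+|t-t'|)$.

\emph{Step 2: equal times.}
If $t=t'$, then $\omega=(x-x')\zeta$, with $\zeta=\xi+\beta\kappa(\xi)$ and $|\beta|\les\La$. For large $N$, the map $\xi\mapsto\zeta$ is a diffeomorphism of $\R$ which is the identity outside $\Sigma_N$. Thus
\[
\vartheta^2(\xi)\,d\xi=\big(\vartheta^2(\zeta)+m_\beta(\zeta)\big)d\zeta,\qquad m_\beta=\frac{d\xi}{d\zeta}-1 .
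\]
The function $m_\beta$ is supported in $\Sigma_N$, and $|m_\beta|+|m_\beta''|\le C_\La/N$ by \eqref{kappa}. It follows that
\begin{equation}\label{inv}
\Phi(t)\Phi(t)^*=\vartheta^2(D)+\mathcal R(t),
\end{equation}
where the kernel of $\mathcal R(t)$ is bounded by $C_\La\LR{x-x'}^{-2}$. In particular, $\Phi(t)$ is uniformly bounded on $L^2$, and $\mathcal R(t)$ is uniformly bounded from $L^2$ to $L^\I$.

\emph{Step 3: dispersion.}
We claim that the kernel is $O(|t-t'|^{-1/2})$. Let $|p'|\le c_1N^\al$ on the support of $\vartheta$.

Suppose that $|x-x'|\le4c_1N^\al|t-t'|$. Then $|\te\kappa''|\les C_2^{-1}|t-t'|$. If $C_2$ is large, it follows that $|\omega''|\gtrsim|t-t'|$ on both intervals forming the support of $\vartheta$, and van der Corput's lemma proves the claim.

In the opposite case, $|\omega'|\ge|x-x'|/2$ and $|\omega''|\les|x-x'|/N$ for large $N$. One integration by parts bounds the kernel by $C|x-x'|^{-1}\les(N|t-t'|)^{-1}$. It is also $O(N)$, and the geometric mean of these two bounds proves the claim.

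The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality now give
\begin{equation}\label{phi}
\|\Phi(t)g\|_{L^4_TL^\I}\le C_\La\|g\|_{L^2}.
\end{equation}

\emph{Step 4: the error.}
We show that the operator $\cE(t)$ defined by $\cE(t)g=(\cL+\cB_b)(\Phi(t)g)$ has norm at most $C_\La$ on $L^2$. The operator $\cB_b-bD_N=\frac12[D_N,b]$ has norm $O(\|\p_xb\|_{L^\I})$, so it suffices to consider $\cL+bD_N$. Put $\gamma=e^{i\kappa(\xi)B(t,x)}$ and $r(\xi,\zeta)=p(\xi+\zeta)-p(\xi)-\zeta p'(\xi)$. Then $\gamma-1$ has compact support in $x$, and $\p_x\gamma=i\kappa b\gamma$. A direct computation gives
\[
(\cL+bD_N)\Phi g=i(\p_tB)\,\Phi\,\kappa(D)g+\frac1{2\pi}\int e^{i(x\xi+tp(\xi))}\varsigma(t,x,\xi)\,\vartheta(\xi)\hat g(\xi)\,d\xi,
\]
where, with $D$ acting on $x$,
\[
\varsigma=ib\,(d-p'\kappa)(\xi)\,\gamma-i\,r(\xi,D)(\gamma-1)+ib\,\big(d(\xi+D)-d(\xi)\big)(\gamma-1).
\]
The term containing $\p_tB$ is bounded by Step 2. For $|\xi|\sim N$ we have
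\[
|r(\xi,\zeta)|\les N^{\al-1}|\zeta|\LR\zeta^\al,\qquad|d(\xi+\zeta)-d(\xi)|\les|\zeta|,\qquad\|\p_x\gamma\|_{H^{m_0}}\le C_\La N^{1-\al}.
\]
The first bound follows from Taylor's formula if $|\zeta|\le|\xi|/2$, and from the growth of $p$ otherwise. With \eqref{kappa}, we obtain $\|\varsigma(t,\cdot,\xi)\|_{H^1}\le C_\La$.

This is enough for boundedness on $L^2$. Indeed, $\int e^{ix\xi}\varsigma(x,\xi)h(\xi)d\xi$ has Fourier transform $\int\hat\varsigma(\zeta-\xi,\xi)h(\xi)d\xi$. By the Cauchy--Schwarz inequality with the weight $\LR{\zeta-\xi}$, its $L^2$ norm is $O(\sup_\xi\|\varsigma(\cdot,\xi)\|_{H^1}\|h\|_{L^2})$.

\emph{Step 5: conclusion.}
Let $F=(\cL+\cB_b)z$ and $g(t)=\Phi(t)^*z(t)$. Since $-ip(D)+\cB_b$ is skew-adjoint, $g'=\Phi^*F+\cE^*z$. By \eqref{inv},
\[
z(t)=\Phi(t)g(0)+\int_0^t\Phi(t)g'(t')\,dt'-\mathcal R(t)z(t).
\]
The result follows from \eqref{phi}, Minkowski's inequality, and Steps 2 and 4.
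\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Y}]
In this proof $C$ depends only on $p$, while $C'$ may also depend on $\mu$ and $\La$. We take $N_0$ so large that Proposition \ref{prop_bil} applies to $b$ and $b_{\rm I}$, and Proposition \ref{prop_str} applies to $b_{\rm I}$.

Let $F=(\cL+\cB_b)z$. By \eqref{energy}, Proposition \ref{prop_bil} and \eqref{weight} with $\la=N/A$,
\[
\|z\|_{Y_N}\le C\big(\|z(0)\|_{L^2}+\|z\|_{Y_N}^{1/2}\|F\|_{Y_N^*}^{1/2}+\mu\|z\|_{L^2_TL^\I}\big).
\]
The left side is finite by \eqref{crude}. Hence
\begin{equation}\label{Y1}
\|z\|_{Y_N}\le C\big(\|z(0)\|_{L^2}+\|F\|_{Y_N^*}+\mu T^{\frac14}\|z\|_{L^4_TL^\I}\big).
\end{equation}

It remains to estimate the last norm. Since $N\ge16\mu$, the operator $ip(D)-\cB_{b_{\rm I}}$ is bounded and skew-adjoint on the Hilbert space of real $L^2$ functions with spectrum in $\Sigma_N$. Let $U(t)$ be the corresponding unitary propagator from time $0$. Proposition \ref{prop_str} and \eqref{Y1}, both for $b_{\rm I}$, give
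\begin{equation}\label{hom}
\|U(t)g\|_{L^4_TL^\I}+\|U(t)g\|_{Y_N}\le C'\|g\|_{L^2}.
\end{equation}
Write $z(t)=U(t)g(t)$. Then $g'=U^*\tilde F$ with $\tilde F=F-\cB_{b_{\rm II}}z$. The assumption on $b_{\rm II}$ gives $\|\tilde F\|_{Y_N^*}\le\|F\|_{Y_N^*}+C'\|z\|_{Y_N}$.

Given a partition $(t_j)$ of $[0,T]$, put $e_j=g(t_{j+1})-g(t_j)$ and $\psi=\sum_j1_{[t_j,t_{j+1}[}(t)U(t)e_j$. By \eqref{hom}, each of the three terms of $\|\psi\|_{Y_N}$ is at most $C'(\sum_j\|e_j\|_{L^2}^2)^{1/2}$. Since $\sum_j\|e_j\|_{L^2}^2=\iint\tilde F\psi$, we obtain
\[
\Big(\sum_j\|g(t_{j+1})-g(t_j)\|_{L^2}^2\Big)^{\frac12}\le\delta:=C'\|\tilde F\|_{Y_N^*}.
\]
We may assume $\delta>0$. For $n\ge0$, start from $t_0=0$ and let $t_{j+1}$ be the first time after $t_j$ at which $\|g(t)-g(t_j)\|_{L^2}=2^{-n}\delta$. There are at most $4^n$ such times. Let $g^{(n)}$ be the step function equal to $g(t_j)$ from $t_j$ until the next such time. Then $g^{(n)}\to g$ uniformly, and $g^{(n+1)}-g^{(n)}$ has $O(4^n)$ steps, each of size $O(2^{-n}\delta)$. By \eqref{hom},
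\[
\|U(g^{(n+1)}-g^{(n)})\|_{L^4_TL^\I}\le C'2^{-n/2}\delta,\qquad\|Ug^{(0)}\|_{L^4_TL^\I}\le C'(\|z(0)\|_{L^2}+\delta).
\]
Summing in $n$ gives $\|z\|_{L^4_TL^\I}\le C'(\|z(0)\|_{L^2}+\|F\|_{Y_N^*}+\|z\|_{Y_N})$. We insert this in \eqref{Y1} and choose $T_1$ so that $CC'\mu T_1^{1/4}\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_w}]
\emph{Step 1: a Strichartz estimate with loss.}
Let $f_M=P_Mf(u)$. By \eqref{comp}, $\|f_M\|_{L^\I_TL^2}\les M^{-1/2+\eta}$. Since $\cL u_M=-\p_xf_M$, we have $u_M\in\cV_{2M}$. As in \cite{KT}, we cut $[0,T]$ into $M$ equal intervals. On each of them, Proposition \ref{prop_str} with $b=0$ bounds the $L^4_tL^\I_x$ norm of $u_M$ by $CM^{-1/2+\eta}$. Thus
\begin{equation}\label{kt}
\|u_M\|_{L^4_TL^\I}\les M^{-\frac14+\eta}.
\end{equation}
For bounded $M$, this follows instead from Bernstein's inequality.

\emph{Step 2: the mass balance.}
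We prove that
\begin{equation}\label{gain}
[u_M]\les M^{-\frac1{10}}.
\end{equation}
This is clear for $M=1$. For $M\ge2$, the kernel $k$ of $P_M$ has mean zero. With $v=u_{\le M}$, we can therefore write $f_M=f'(v)u_M+r$, where
\[
r=\int k(y)\big\{f(u^y)-f(v)-f'(v)(u^y-v)\big\}dy .
\]
The expression in braces is at most $|u^y-v|^2(\Gamma_0(u^y)+\Gamma_0(v))$ in modulus, and $\|u^y-v\|_{L^2}^2\les|y|+M^{-1}$. Hence \eqref{tm} gives $\|r\|_{L^1}\les M^{-1+\eta}$. Integrating by parts,
\[
\int_{-\I}^xu_M\,\p_xf_M=u_Mf_M-\tfrac12f'(v)u_M^2+\int_{-\I}^x\Big(\tfrac12f''(v)\,\p_xv\;u_M^2-r\,\p_xu_M\Big).
\]
The functions $f_M$, $f'(v)$ and $f''(v)$ are $O(M^\eta)$ in $L^\I$. Also $\|u_M\|_{L^\I}\les1$ and $\|u_M\|_{L^2}^2\les M^{-1}$. So the right side is bounded, uniformly in $x$, by
\[
CM^\eta\sum_{K\le M}\frac KM\|u_K(t)\|_{L^\I}.
\]
By \eqref{kt}, $[u_M]^2\les M^{-1/4+2\eta}$, which implies \eqref{gain}.

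\emph{Step 3: the weights.}
Let $G(x)=|x|\Gamma(x)$ and $\la\ge1$. We show that a fixed small multiple of $G(u)$ satisfies \eqref{weight}. If $\la<2$, take $r=G(u)$. Otherwise, let $\nu$ be the largest dyadic number with $2\nu\le\la$. Then
\[
G(u)\le G(2u_{\le\nu})+G(2u_{>\nu}),
\]
and $\|G(2u_{>\nu})\|_{L^2}\les\|u_{>\nu}\|_{L^2}\les\la^{-1/2}$ by \eqref{tm}. Let $\gamma(x)=xe^{\e x^2}$, so that $G(2x)\les|\gamma(x)|$. If $\e=\e(R)$ is small, \eqref{log} gives $|\gamma(u_{\le M})-\gamma(u_{\le M/2})|\les M^\eta|u_M|$, where $u_{\le1/2}=0$. Summing over $M$,
\[
G(2u_{\le\nu})\les\sum_{M\le\nu}M^\eta|u_M| .
\]
Here $u_M\in\cV_\la$, and $\sum_MM^\eta[u_M]\les1$ by \eqref{gain}. This proves $\|G(u)\|_\cM\les1$, and in particular $\|u\|_\cM\les1$.

Now let $\nu$ be arbitrary. For each $\la\ge1$ we have $u_{>\nu}=\sum_{\nu<M\le\la/2}u_M+r$ with $\|r\|_{L^\I_TL^2}\les\la^{-1/2}$. Hence $\|u_{>\nu}\|_\cM\les\nu^{-1/10}+\mu^{-1}$. Moreover,
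\[
\|u_{\le\nu}-u_{\le\nu}^y\|_\cM\le\|k_\nu-k_\nu^y\|_{L^1}\|u\|_\cM\les\nu|y| .
\]
For $0<|y|\le1$, the second estimate follows by taking $\nu\sim|y|^{-1/2}$. For $|y|>1$, it follows from $\|u\|_\cM\les1$.
\end{proof}

\section{Estimate for the difference}\label{sec_diff}

We write $\|g\|_{B^\si_{2,\I}}=\sup_NN^\si\|g_N\|_{L^2}$.

\begin{prop}\label{prop_diff}
Let $\frac12\le s\le1$, $\si=s-\frac34$ and $R>0$. There is $T_0=T_0(R,s,f,p)\in\,]0,1]$ with the following property. Let $T\le T_0$, let $u,\tilde u$ be solutions of \eqref{eq} of norm at most $R$ in $L^\I_TH^s$, and let $w\in L^\I_TH^s$ be a real solution of
\begin{equation}\label{eqw}
\cL w=-\p_x(aw),\qquad a=\int_0^1f'(\te u+(1-\te)\tilde u)\,d\te .
\end{equation}
Then
\begin{equation}\label{diff}
\sup_NN^\si\big(\|w_N\|_{L^\I_TL^2}+\|w_N\|_{L^2_TL^\I}\big)\le C_0\|w(0)\|_{B^\si_{2,\I}},
\end{equation}
where $C_0$ depends only on $p$.
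\end{prop}

\begin{proof}
We will choose $\mu$ large, then $N_0$ large, and then $T_0$ small. Implicit constants may depend on $R,s,f,p$, but not on $\mu$, $T$ or the frequencies. Note that $|\si|\le\frac14$. Set
\[
\cX=\sup_KK^\si\|w_K\|_{Y_K}.
\]
Since $\si+\frac34=s$ and $w\in L^\I_TH^s$, estimate \eqref{crude} shows that $\cX<\I$. By definition,
\begin{equation}\label{wK}
\|w_K\|_{L^\I_TL^2}+\mu\|w_K\|_{L^2_TL^\I}+K^{\frac12}\|w_K\|_S\le K^{-\si}\cX .
\end{equation}

\emph{Step 1: the coefficient.}
Write $a=\ell+q$ with $\ell=\frac12f''(0)(u+\tilde u)$, and put
\[
\cG=|u|\,\Gamma_0(u)^9+|\tilde u|\,\Gamma_0(\tilde u)^9,\qquad\Delta_y=|u-u^y|+|\tilde u-\tilde u^y| .
\]
Since $|f''(x)-f''(0)|\le|x|\Gamma_0(x)$, we have the pointwise bounds
\begin{equation}\label{pt}
|a|+|\ell|\les\cG,\qquad|q|\les\cG^2,\qquad|q-q^y|\les\Delta_y(\cG+\cG^y).
\end{equation}
We also have, for every $\te\ge1$,
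\begin{equation}\label{pt2}
|a-a^y|\les\te\Delta_y+\te^{-8}(\cG+\cG^y).
\end{equation}
To see this, let $\rho=\max(|u|,|\tilde u|,|u^y|,|\tilde u^y|)$. Then $|a-a^y|\le\Delta_y\Gamma_0(\rho)$. This is at most $\te\Delta_y$ if $\Gamma_0(\rho)\le\te$, and at most $4\te^{-8}\rho\,\Gamma_0(\rho)^9$ otherwise. Proposition \ref{prop_w} and \eqref{comp} give
\begin{gather}
\|\cG\|_\cM\les1,\qquad\|\Delta_y\|_\cM\les|y|^{\frac1{20}}+\mu^{-1},\qquad\|\Delta_y\|_{L^\I_TL^2}\les|y|^s,\label{GD}\\
\|\ell_M\|_{L^\I_{T,x}}+\|\ell_M\|_\cM\les1,\qquad\|\ell_M\|_{L^\I_TL^2}\les M^{-s},\qquad\|\cL\ell_M\|_{L^\I_TL^2}\les M^{1-s+\eta}.\label{ell}
\end{gather}

\emph{Step 2: three bounds for $w_K$.}
We claim that
\begin{align}
\|\cL w_K\|_{L^\I_TL^2}&\les K^{1-\si+\eta}\cX,\label{P1}\\
\|w_K\|_\cM&\les K^{\frac12-\si+\eta}\cX,\label{P2}\\
\|\cL w_K\|_{L^2_{T,x}}&\les K^{\frac12-\si}\cX.\label{P3}
\end{align}
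We have $\cL w_K=-\sum_M\p_xP_K(aw_M)$. In $P_K(aw_M)$, we may replace $a$ by $a_{>K/8}$ if $M\le K/16$, by $a_{\le64K}$ if $K/16<M<16K$, and by $a_{>M/8}$ if $M\ge16K$. By \eqref{comp} and Bernstein's inequality, $\|P_K(aw_M)\|_{L^\I_TL^2}$ is bounded in these three cases by a constant times
\[
K^{-\frac12+\eta}M^{\frac12-\si}\cX,\qquad K^{\eta-\si}\cX,\qquad K^{\frac12}M^{-\frac12+\eta-\si}\cX .
\]
Summing over $M$ gives \eqref{P1}. It follows that $[w_K]\les K^{1/2-\si+\eta}\cX$. In \eqref{weight}, we use $w_K$ as the only $v_j$ if $\la\ge2K$, and as $r$ if $\la<2K$. This gives \eqref{P2}.

We turn to \eqref{P3}. For $M>K/16$ we use $\|aw_M\|_{L^2_{T,x}}\les\|w_M\|_S\le M^{-1/2-\si}\cX$. For $M\le K/16$ we use \eqref{high} and \eqref{pt2} with $\te=(K/M)^{1/8}$. Since $K^{-s}=K^{-\si-3/4}$ and $M^{-\si}\le M^{1/4}$, we get
\[
\|a_{>K/8}w_M\|_{L^2_{T,x}}\les\big(\te K^{-s}+\te^{-8}M^{-\frac12}\big)M^{-\si}\cX\les\Big(\frac MK\Big)^{\frac18}K^{-\frac12-\si}\cX .
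\]
Summing over $M$ gives \eqref{P3}.

\emph{Step 3: the normal form.}
Let $b=a_{\le\mu}$, $b_{\rm I}=\ell_{\le\mu}$ and $b_{\rm II}=q_{\le\mu}$. We check the assumptions of Proposition \ref{prop_Y}. We have
\[
\p_tu_{\le\mu}=\p_x\Big(\frac{p(D)}Du_{\le\mu}-P_{\le\mu}f(u)\Big),
\]
and the function in parentheses is bounded in terms of $\mu$ and $R$. The same holds for $\tilde u$, which gives the condition on $b_{\rm I}$. By \eqref{pt}, \eqref{GD} and \eqref{D1},
\[
\|b_{\rm II}\psi\|_{Y_N^*}\les\sup_y\|(\cG^y)^2\psi\|_{Y_N^*}\les N^{-\frac12}\|\psi\|_S\le N^{-1}\|\psi\|_{Y_N}.
\]
So Proposition \ref{prop_Y} applies with some $\La$ independent of $T$. Let $N_0$ and $T_1$ be the resulting constants, and let $N\ge N_0$ and $T\le T_1$. Define
\[
W=\sum_{M,K>\mu}\cT_{N,M,K}(\ell_M,w_K),\qquad z=w_N-W .
\]
For fixed $N$, only the terms with $M\sim K\gg N$ are infinite in number. We have $\|\ell_M\|_{L^2}=O(M^{-1/2})$ and $\|w_K\|_{L^2}=O(K^{-1/2})$. Also $\|\cL\ell_M\|_{L^2}=O(M)$ and $\|\cL w_K\|_{L^2}=O(K)$, because $f(u)$, $f(\tilde u)$ and $aw$ lie in $L^\I_TL^2$. By Lemma \ref{lem_nf}, the series for $W$ and $\cL W$ converge in $L^\I_TL^1$, hence in $L^\I_TL^2$ by Bernstein's inequality. Thus $z\in\cZ_N$.

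From \eqref{eqw} and \eqref{nf} we obtain $(\cL+\cB_b)z=-(F_1+F_2+F_3+F_4)$, where
\begin{align*}
F_1&=\p_xP_N(bw)-\cB_bw_N,\qquad F_2=\p_xP_N(\ell_{>\mu}w_{\le\mu}),\qquad F_3=\p_xP_N(q_{>\mu}w),\\
F_4&=\cB_bW+\sum_{M,K>\mu}\big(\cT(\cL\ell_M,w_K)+\cT(\ell_M,\cL w_K)\big).
\end{align*}
In Steps 4--6 we prove that
\begin{equation}\label{goal}
\|W\|_{Y_N}+\sum_{j=1}^4\|F_j\|_{Y_N^*}\les\big(\mu^{-\frac1{20}}+\mu T^{\frac12}\big)N^{-\si}\cX .
\end{equation}

\emph{Step 4: the terms $F_1$ and $F_2$.}
We have $F_1=[\p_xP_N,b]w-\frac12[D_N,b]w_N$, and only the $w_K$ with $N/16<K<16N$ contribute. Both commutators have norm $O(\|\p_xb\|_{L^\I})=O(\mu^{3/2})$ on $L^2$. Therefore
\[
\|F_1\|_{L^1_TL^2}\les\mu^{\frac32}TN^{-\si}\cX\le\mu T^{\frac12}N^{-\si}\cX .
\]
In $F_2$ we may replace $\ell_{>\mu}$ by $\ell_{>N/8}$. By \eqref{D1} and \eqref{P2},
\[
\|F_2\|_{Y_N^*}\les N^{\frac12}\|w_{\le\mu}\|_\cM\,T^{\frac12}N^{-s}\les\mu T^{\frac12}N^{-\si}\cX .
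\]

\emph{Step 5: the term $F_3$.}
Let $F_{3,K}=\p_xP_N(q_{>\mu}w_K)$. Put $\nu=\mu$ if $N/16<K<16N$, and $\nu=\max(N,K)/8$ otherwise. Then $F_{3,K}=\p_xP_N(q_{>\nu}w_K)$. By \eqref{high} and \eqref{pt},
\[
\|F_{3,K}\|_{Y_N^*}\les N\int|k_\nu(y)|\,\big\|(\cG+\cG^y)\Delta_yw_K\big\|_{Y_N^*}dy .
\]
We estimate this with \eqref{wK} and \eqref{GD}. If $N/16<K<16N$, we use \eqref{D1} with $h=\cG+\cG^y$ and get
\[
\|F_{3,K}\|_{Y_N^*}\les N^{\frac12}\int|k_\mu(y)|\,\|\Delta_y\|_\cM\|w_K\|_S\,dy\les\mu^{-\frac1{20}}N^{-\si}\cX .
\]
If $K\le N/16$, we use \eqref{D1} in the same way and get
\[
\|F_{3,K}\|_{Y_N^*}\les N^{\frac12-s}\|w_K\|_{L^2_TL^\I}\les\mu^{-1}\Big(\frac KN\Big)^{\frac14}N^{-\si}\cX .
\]
If $K\ge16N$, we use \eqref{D2} with $h=\Delta_y$ and get
\[
\|F_{3,K}\|_{Y_N^*}\les\mu^{-1}NK^{-\frac12}\|w_K\|_S\les\mu^{-1}\Big(\frac NK\Big)^{1+\si}N^{-\si}\cX .
\]
Summing over $K$ gives $\|F_3\|_{Y_N^*}\les\mu^{-1/20}N^{-\si}\cX$.

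\emph{Step 6: the terms $W$ and $F_4$.}
Since $\|b\|_\cM\les1$, \eqref{D1} gives $\|\cB_bW\|_{Y_N^*}\les N^{1/2}\|W\|_{L^2_{T,x}}$. It therefore suffices to bound the sum over $M,K>\mu$ of
\begin{align*}
e_{M,K}&=\|\cT(\ell_M,w_K)\|_{Y_N}+N^{\frac12}\|\cT(\ell_M,w_K)\|_{L^2_{T,x}}\\
&\quad+\|\cT(\cL\ell_M,w_K)\|_{Y_N^*}+\|\cT(\ell_M,\cL w_K)\|_{Y_N^*}.
\end{align*}
By Lemma \ref{lem_nf}, $\cT$ can be estimated as a product of translates, with the factor $1/\min(M,K)$.

\smallskip\noindent
\textbf{Case 1:} $K>N/16$. Then $\|w_K\|_{Y_N}\les\|w_K\|_{Y_K}$. We estimate the third term in $L^1_TL^2$ and the fourth by \eqref{D1}. This gives
\begin{align*}
Me_{M,K}&\les\|\ell_M\|_{L^\I_{T,x}}\|w_K\|_{Y_K}+N^{\frac12}\|\ell_M\|_\cM\|w_K\|_S\\
&\quad+\|\cL\ell_M\|_{L^\I_TL^2}\|w_K\|_{L^2_TL^\I}+N^{-\frac12}\|\ell_M\|_\cM\|\cL w_K\|_{L^2_{T,x}}\\
&\les\big(M^{\frac12+\eta}+(K/N)^{\frac12}\big)K^{-\si}\cX,
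\end{align*}
by \eqref{ell} and \eqref{P3}. For nonzero terms, either $K<16N$ or $M\sim K$. Hence $e_{M,K}\les M^{-1/3}K^{-\si}\cX$. Since $\si\ge-\frac14$ and $N\ge\mu$, these terms sum to $O(\mu^{-1/3}N^{-\si}\cX)$.

\smallskip\noindent
\textbf{Case 2:} $K\le N/16$. For nonzero terms, $M\sim N$. We estimate the first two terms by the $L^\I_TL^2$ norm, using \eqref{crude}. We use \eqref{D1} for the third and \eqref{D2} for the fourth. This gives
\begin{align*}
Ke_{M,K}&\les N^{\frac34}\|\ell_M\|_{L^\I_TL^2}\|w_K\|_{L^\I_{T,x}}+N^{-\frac12}\|w_K\|_\cM\|\cL\ell_M\|_{L^2_{T,x}}\\
&\quad+\|\ell_M\|_{L^\I_TL^2}\|\cL w_K\|_{L^2_{T,x}}\\
&\les\big(N^{\frac34-s}+N^{\frac12-s+2\eta}+N^{-s}\big)K^{\frac12-\si}\cX,
\end{align*}
by \eqref{ell}, \eqref{P2} and \eqref{P3}. Hence $e_{M,K}\les K^{-1/4}N^{-\si}\cX$, and these terms sum to $O(\mu^{-1/4}N^{-\si}\cX)$. This completes the proof of \eqref{goal}.

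\smallskip
\emph{Step 7: conclusion.}
Since $W$ is continuous in time, $\|W(0)\|_{L^2}\le\|W\|_{Y_N}$. For $N\ge N_0$, Proposition \ref{prop_Y} and \eqref{goal} therefore give
\[
N^\si\|w_N\|_{Y_N}\le C_1\|w(0)\|_{B^\si_{2,\I}}+C\big(\mu^{-\frac1{20}}+\mu T^{\frac12}\big)\cX,
\]
where $C$ is independent of $\mu$ and $T$. We fix $\mu$ so large that Lemma \ref{lem_nf} applies and $C\mu^{-1/20}\le\frac14$. This fixes $N_0$ and $T_1$.

For $N<N_0$ and $T$ small, \eqref{crude}, \eqref{P1} and Duhamel's formula give
\[
N^\si\|w_N\|_{Y_N}\le2N^\si\|w_N\|_{L^\I_TL^2}\le2\|w(0)\|_{B^\si_{2,\I}}+CTN_0^{1+\eta}\cX .
\]
If $T_0$ is small enough, we conclude that $\cX\le C_1\|w(0)\|_{B^\si_{2,\I}}+\frac12\cX$. Since $\cX$ is finite, \eqref{diff} holds with $C_0=2C_1$.
\end{proof}

The difference $w=u-\tilde u$ solves \eqref{eqw}. Applying Proposition \ref{prop_diff} with $s=\frac12$ on consecutive time intervals gives the following result, which contains unconditional uniqueness.

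\begin{cor}\label{cor_lip}
Let $T>0$, and let $u,\tilde u$ be solutions of \eqref{eq} of norm at most $R$ in $L^\I_TH^{1/2}$. Then
\[
\|u-\tilde u\|_{L^\I_TB^{-1/4}_{2,\I}}\le C(R,T)\,\|u(0)-\tilde u(0)\|_{B^{-1/4}_{2,\I}}.
\]
\end{cor}

\begin{rem}
So far only three derivatives of $f$ have been used. Thus Corollary \ref{cor_lip} holds for every $f\in C^3(\R)$ satisfying Hypothesis \ref{hyp3}.
\end{rem}

\section{A priori estimate}\label{sec_apri}

We use the following consequences of the classical energy method \cite{ABFS,BS,Kato83}, which rely only on the fact that $L_{\al+1}$ is a skew-adjoint Fourier multiplier. For $u_0\in H^\I(\R)$ there is a maximal solution $u\in C([0,T^*[\,;H^\I(\R))$. It conserves $\|u\|_{L^2}$ and $E(u)$. If $T^*<\I$, then $\|u(t)\|_{H^2}$ is unbounded on $[0,T^*[$. For each integer $m\ge2$,
\begin{equation}\label{class}
\frac d{dt}\|u\|_{H^m}^2\le C(m,\|u\|_{L^\I})\,\|\p_xu\|_{L^\I}\|u\|_{H^m}^2 .
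\end{equation}

\begin{prop}\label{prop_apri}
For each $\rho>0$ there is $T\in\,]0,1]$ such that the following holds whenever $u_0\in H^\I(\R)$ and $\|u_0\|_{H^{1/2}}\le\rho$. We have $T^*>T$ and
\begin{equation}\label{ap1}
\|u\|_{L^\I_TH^m}\le c_m\|u_0\|_{H^m},\qquad\tfrac12\le m<\tfrac34,
\end{equation}
where $c_m\ge1$ depends only on $m$ and $p$. Moreover, for each $s\ge\frac12$ there is $m>s$ such that
\begin{equation}\label{ap2}
\|u\|_{L^\I_TH^m}\le C\|u_0\|_{H^m},
\end{equation}
where $C$ depends on $u_0$ only through an upper bound for $\|u_0\|_{H^s}$.
\end{prop}

\begin{proof}
Let $\frac12\le r\le1$ and $\si=r-\frac34$. Suppose that $T'<T^*$, $\|u\|_{L^\I_{T'}H^r}\le R$ and $T'\le T_0(R,r,f,p)$. For $N\ge2$, we apply Proposition \ref{prop_diff} with $\tilde u=u^y$, $y=1/N$ and $w=u-u^y$. By Plancherel's theorem, $\|u_N\|_{L^2}\les\|w_N\|_{L^2}$ and $\|P_Kw(0)\|_{L^2}\les\min(1,K/N)\|P_Ku_0\|_{L^2}$, with absolute constants. Hence
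\[
N^m\|u_N\|_{L^\I_{T'}L^2}\les C_0\sup_K\Big(\frac KN\Big)^{\si-m}\min\Big(1,\frac KN\Big)K^m\|P_Ku_0\|_{L^2}.
\]
If $\si<m<\si+1$, Young's inequality allows us to sum in $\ell^2$. Using the conservation of the $L^2$ norm for $N=1$, we obtain
\begin{equation}\label{boot}
\|u\|_{L^\I_{T'}H^m}\le c(m,r,p)\|u_0\|_{H^m},\qquad\tfrac12\le m<r+\tfrac14 .
\end{equation}
By iteration, \eqref{boot} also holds if $T'\le T_0$ is replaced by $T'\le1$. The constant then depends on $R$ and $f$ as well.

Take $r=\frac12$, $c_m=\max(1,c(m,\frac12,p))$, $R=2c_{1/2}\rho$ and $T=T_0(R,\frac12,f,p)$. A continuity argument proves \eqref{ap1} on $[0,T']$ for every $T'\le T$ with $T'<T^*$. The bounds below are uniform in such $T'$.

Let $s\ge\frac12$. We apply \eqref{boot} at most four times, raising the regularity by at most $\frac18$ each time. This bounds $u$ in $L^\I_{T'}H^{\min(s,1)}$ in terms of $\|u_0\|_{H^s}$. If $s\le1$, one more application gives \eqref{ap2} with $m=s+\frac18$.

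If $s>1$, let $r=\min(1,s-\frac14)$, so that $0<\si\le s-1$. The function $w=\p_xu$ solves \eqref{eqw} with $\tilde u=u$. We apply \eqref{diff} at regularity $r$ on consecutive intervals and sum over $N$. This bounds $\|\p_xu\|_{L^2_{T'}L^\I}$ in terms of $\|u_0\|_{H^s}$. Since $u$ is also bounded, \eqref{class} and Gronwall's lemma give \eqref{ap2} for every integer $m\ge2$. The case $m=2$ shows that $T^*>T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of (ii)]
Uniqueness follows from Corollary \ref{cor_lip}. For existence and continuity we use the frequency envelope form of the Bona--Smith argument \cite{BS,Tao,IT3}.

Let $s\ge\frac12$, and let $u_0$ lie in a bounded set of $H^s$, with $\|u_0\|_{H^{1/2}}\le\rho$. Take $T$ and $m$ from Proposition \ref{prop_apri}. For dyadic $n$, let $u^{(n)}$ be the smooth solution on $[0,T]$ with datum $P_{\le n}u_0$, and put
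\[
\gamma_n=\sum_{K\le n}\Big(\frac Kn\Big)^{m-s}K^s\|P_Ku_0\|_{L^2}.
\]
The map $u_0\mapsto(\gamma_n)$ is Lipschitz from $H^s$ to $\ell^2$. For $n\ge2$, Corollary \ref{cor_lip} and \eqref{ap2} give
\[
\|u^{(n)}-u^{(n/2)}\|_{L^\I_TB^{-1/4}_{2,\I}}\les n^{-\frac14-s}\gamma_n,\qquad
\|u^{(n)}-u^{(n/2)}\|_{L^\I_TH^m}\les n^{m-s}\gamma_n .
\]
Hence
\[
N^s\|P_N(u^{(n)}-u^{(n/2)})\|_{L^\I_TL^2}\les\min\big\{(N/n)^{s+\frac14},(n/N)^{m-s}\big\}\gamma_n .
\]
By Young's inequality, $u^{(n)}$ converges in $C([0,T];H^s)$ to a function $u$, and
\begin{equation}\label{tail}
\|u-u^{(n)}\|_{L^\I_TH^s}\les\Big(\sum_{n'>n}\gamma_{n'}^2\Big)^{\frac12}.
\end{equation}
By \eqref{tm}, $f(u^{(n)})\to f(u)$ in $L^\I_TL^2$. So $u$ solves \eqref{eq}, and it satisfies \eqref{ap1} for exponents not exceeding $s$.

For fixed $n$, the map $u_0\mapsto u^{(n)}$ is continuous into $C([0,T];H^s)$, by interpolation between Corollary \ref{cor_lip} and \eqref{ap2}. The right side of \eqref{tail} tends to zero uniformly on compact subsets of $H^s$. Therefore $u_0\mapsto u$ is continuous.
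\end{proof}

\begin{proof}[Proof of (i)]
We no longer assume Hypothesis \ref{hyp3}. We may suppose that $s_0<\frac34$. Let $u_0\in H^s$ with $\|u_0\|_{H^{s_0}}\le\rho$, and let $C_S$ be the norm of the embedding $H^{s_0}\subset L^\I$. Put
\[
\La=C_Sc_{s_0}\rho,\qquad f_\La(x)=\chi(x/\La)f(x).
\]
This definition is not circular, because $c_{s_0}$ does not depend on the nonlinearity. The function $f_\La$ satisfies Hypotheses \ref{hyp2}--\ref{hyp3}. By \eqref{ap1}, the solution given by part (ii) for $f_\La$ satisfies $|u|\le\La$. It therefore solves \eqref{eq}. This gives existence and continuous dependence on a time interval determined by $\rho$.

Any two solutions in $L^\I_TH^s$ are bounded. They therefore solve the same equation with a truncated nonlinearity, and Corollary \ref{cor_lip} gives uniqueness.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

The energy $E$ is continuous on $H^{\al/2}$. This follows from the Sobolev embedding if $\al>1$, and from \eqref{tm} if $\al=1$. So both conservation laws pass from the approximations $u^{(n)}$ to $u$. Since $p(\xi)/\xi\ge c|\xi|^\al-C$, we get
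\begin{equation}\label{coer}
c\|u(t)\|_{H^{\al/2}}^2\le E(u_0)+C\|u_0\|_{L^2}^2+\int V(u(t))\,dx .
\end{equation}

On the unit ball of $H^{\al/2}$ we have $\int|V(u)|\les\|u\|_{L^2}^2$, again by the Sobolev embedding or \eqref{tm}. In case (1), \eqref{coer} and a continuity argument therefore give $\|u(t)\|_{H^{\al/2}}\les\|u_0\|_{H^{\al/2}}$.

In case (2), for each $\e>0$ we have $V(x)\le\e|x|^{2\al+2}+C_\e x^2$. The Gagliardo--Nirenberg inequality gives $\int|u|^{2\al+2}\les\|u\|_{L^2}^{2\al}\|u\|_{H^{\al/2}}^2$. If $\e$ is small in terms of $\|u_0\|_{L^2}$, then \eqref{coer} again bounds $\|u(t)\|_{H^{\al/2}}$.

By Theorem \ref{thm}, the local time of existence in $H^s$ is controlled by this norm, so $u$ exists for all $t\ge0$. Negative times follow from the symmetry $u(t,x)\mapsto u(-t,-x)$. \qed

\end{document}
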